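\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On the poles of ramble integrals for planar uniform random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n(x)$ be Kluyver's density for the distance covered by $n$ unit steps in random planar directions, and let $W_n(s)=\int_0^n x^sp_n(x)\D x$. For odd $n$, Y.~Zhou proved that $p_n$ is a convergent power series on $[0,1)$, so that $W_n$ has at most simple poles. We express $p_n(x)$ by explicit Feynman integrals for every $n$ and throughout its support, and we find the exact radius of convergence of its expansion at the origin. For even $n$, we determine all the poles of $W_n$ and their orders. For odd $n$, we prove that at most $O(n^{1/3})$ negative even integers fail to be poles, and that for almost all odd $n$ none fails.
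\end{abstract}
\maketitle

\section{Introduction}

A planar uniform random walk consists of $n$ steps of length one, with independent and uniformly distributed directions. Kluyver \cite{Kluyver} found that the distance between its endpoints has density
\begin{equation}\label{eq:pn}
p_n(x)=\int_0^\infty J_0(xt)[J_0(t)]^nxt\D t .
\end{equation}
The moments $W_n(s)=\int_0^nx^sp_n(x)\D x$ are called \emph{ramble integrals}. They continue meromorphically to $\mathbb C$, with poles of order at most two at some of the negative integers \cite{BNSW}. These poles record the behavior of $p_n$ at the origin \cite[\S2]{BSWZ}: a term $x^{p-1}$ produces a simple pole at $s=-p$, and a term $x^{p-1}\log x$ produces a double pole. For $n=3$ and $n=4$ the poles are exactly the negative even integers, simple in the first case and double in the second \cite{BNSW,BSW,BSWZ}.

Borwein, Straub and Wan conjectured that all poles are simple when $n$ is odd \cite[Conjecture 4.1]{BSW}. Zhou proved this in \cite[Theorems 5.1 and 5.2]{Zhou}. For odd $n$ and $0\le x<1$, he used Wick rotations to write $p_n(x)$ as a rational combination of Feynman integrals in the modified Bessel functions $I_0$ and $K_0$, and deduced a convergent expansion
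\begin{equation}\label{eq:mac}
p_n(x)=\sum_{k=0}^\infty r_{n,k}x^{2k+1}.
\end{equation}
For $n=5$, he also showed that every $r_{5,k}$ is positive and that the series converges on $[-3,3]$.

Three questions remain. The first is what happens for $x>1$ and for even $n$; an obstruction to the method for $n=6$ and $n=8$ is described in \cite[\S4]{Zhou}. The second is how far the series converges. The third is which of the possible poles really occur. This is not a formality: for three steps in dimension $8$, Borwein, Straub and Vignat found that the expected pole at $s=-16$ is absent \cite[\S2.3]{BSV}. In the plane, the only non-vanishing result that we know for general odd $n$ is $r_{n,0}>0$. It was used by Grotto, Maini and Todino \cite{GMT} to settle a question on random spherical harmonics.

In \S\ref{sec:Wick}, we give one formula that writes $p_n(x)$ as an explicit \emph{integer} combination of Feynman integrals, for every $n\ge2$ and on every interval where $p_n$ is analytic. The tool is Zhou's Wick rotation, applied term by term to a binomial expansion.

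In \S\ref{sec:odd}, we show that the radius of convergence of \eqref{eq:mac} is exactly $1$ if $n\equiv3\pmod4$, and exactly $3$ if $n\equiv1\pmod 4$.

In \S\ref{sec:even}, we obtain the expansion for even $n\ge4$, whose radius of convergence is exactly $2$, and we determine the poles completely. If $4\mid n$, they are the negative even integers, and the double ones are those with $s\le-n/2$. If $n\equiv2\pmod4$, they are the negative even integers together with the odd integers $s\le-n/2$, and all are simple. In particular, $W_n$ has only simple poles \emph{if and only if} $4\nmid n$.

In \S\ref{sec:nonvan}, we turn to non-vanishing for odd $n$, which is the hardest part. We prove that for each odd $n$ at most $O(n^{1/3})$ of the $r_{n,k}$ vanish, and that
\begin{equation}\label{eq:main}
\#\{(n,k):\ n\text{ odd},\ 3\le n\le N,\ k\ge0,\ r_{n,k}=0\}=o(N).
\end{equation}
Hence, for all odd $n$ outside a set of density zero, \emph{every} negative even integer is a pole of $W_n$. We do not prove that the exceptional set is empty. At the end we explain why the sign argument that works for even $n$ cannot do so.

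\section{Kluyver's densities as Feynman integrals, for all $n$ and $x$}\label{sec:Wick}

Let $h_+=\frac12H_0^{(1)}$ and $h_-=\frac12H_0^{(2)}$ be the halved Hankel functions. Then $J_0=h_++h_-$, and $h_-=\overline{h_+}$ on $(0,\infty)$. Both have a logarithmic singularity at $0$, and \cite[\S7.2]{Watson}
\begin{equation}\label{eq:hankel}
h_\pm(z)=\frac{e^{\pm i(z-\pi/4)}}{\sqrt{2\pi z}}\left[1\mp\frac i{8z}+O\left(\frac1{|z|^{2}}\right)\right],\qquad \R z\ge0,\ |z|\ge1 .
\end{equation}
We abbreviate $I_0=I_0(t)$ and $K_0=K_0(t)$ for $t>0$, and put
\[
u=h_+(it)=\frac{K_0}{\pi i},\qquad v=h_-(it)=I_0-u .
\]

\begin{theorem}[$p_n(x)$ as Feynman integrals]\label{thm:all}
Let $n\ge2$, and let $x>0$ be different from the numbers $|2a-n|$, $0\le a\le n$. Then
\begin{equation}\label{eq:all}
p_n(x)=-2x\R\int_0^\infty\Bigg[I_0(xt)\sum_{2a-n>x}\binom nau^av^{n-a}+\frac{K_0(xt)}{\pi i}\sum_{|2a-n|<x}\binom nau^av^{n-a}\Bigg]t\D t .
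\end{equation}
\end{theorem}

\begin{proof}
Expand $J_0^n=(h_++h_-)^n$. On the positive axis, conjugation exchanges the terms with indices $a$ and $n-a$. The sum over $|2a-n|<x$ is therefore real, and
\[
J_0(xt)J_0^n=2\R\Bigg[J_0(xt)\sum_{2a-n>x}\binom nah_+^ah_-^{n-a}+h_+(xt)\sum_{|2a-n|<x}\binom nah_+^ah_-^{n-a}\Bigg].
\]
By \eqref{eq:hankel}, each term in the bracket extends to the first quadrant and is $O(|z|^{-(n+1)/2}e^{-\epsilon\I z})$ there. Here $\epsilon=2a-n-x>0$ in the first sum, and $\epsilon=2a-n+x>0$ in the second. Jordan's lemma lets us rotate the path in \eqref{eq:pn} to $z=it$, where $z\D z=-t\D t$.
\end{proof}

Substituting $v=I_0-u$ only creates higher powers of $u$, so every resulting monomial is integrable on its own. Thus $p_n(x)/x$ is an integer combination of the integrals of $I_0(xt)I_0^{n-b}(K_0/\pi)^bt$ with $b$ even, and of $\pi^{-1}K_0(xt)I_0^{n-b}(K_0/\pi)^bt$ with $b$ odd. For $n=4$ and $x<2$ we recover the formula in \cite[\S3]{Zhou}. For $n=6$ and $0<x<2$ we get
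\[
\frac{p_6(x)}x=\int_0^\infty I_0(xt)\left[\frac{20K_0^6}{\pi^6}-\frac{30I_0^2K_0^4}{\pi^4}\right]t\D t+\int_0^\infty K_0(xt)\left[\frac{120I_0K_0^5}{\pi^6}-\frac{40I_0^3K_0^3}{\pi^4}\right]t\D t .
\]

Near the origin, the relevant objects are
\[
S_n(u,v)=\sum_{a>n/2}\binom nau^av^{n-a}+\frac12\binom n{n/2}(uv)^{n/2},\qquad \Phi_n(t)=-2\R S_n(u,v),
\]
where the term with $(uv)^{n/2}$ is present only for even $n$.

\begin{lemma}[Closed form for $\Phi_n$]\label{lm:Phi}
Put $\omega=K_0/(\pi I_0)$. For $j\ge1$ we have $\Phi_{2j+2}=I_0\Phi_{2j+1}$, and
\begin{align}
\Phi_{2j+1}&=2(2j+1)\binom{2j}jI_0^{2j+1}\int_0^\omega\eta^j\I\,(\eta+i)^j\D\eta\label{eq:Phi1}\\
&=(2j+1)\binom{2j}j\sum_{0\le m\le(j-1)/2}\frac{(-1)^m}{j-m}\binom j{2m+1}I_0^{2m+1}\left(\frac{K_0}\pi\right)^{2j-2m}.\label{eq:Phi2}
\end{align}
\end{lemma}

\begin{proof}
Differentiate in $u$ with $u+v=I_0$ held fixed. The derivative of $\sum_{a\ge A}\binom nau^av^{n-a}$ telescopes to $n\binom{n-1}{A-1}u^{A-1}v^{n-A}$. So $S_{2j+1}$ has derivative $(2j+1)\binom{2j}j(uv)^j$. Since $S_{2j+2}$ is the average of the sums with $A=j+1$ and $A=j+2$, its derivative is $I_0$ times as large. Both polynomials vanish at $u=0$. Integrating along $u=-iI_0\eta$, where $uv=I_0^2\eta(\eta-i)$, gives \eqref{eq:Phi1}. The binomial theorem gives \eqref{eq:Phi2}.
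\end{proof}

For $n\ge3$ with $4\nmid n$, set
\[
q_n=\left\lfloor\frac{n-3}4\right\rfloor,\qquad \varrho_n=4\left\lceil\frac n4\right\rceil-n\in\{1,2,3\}.
\]
Then $\Phi_n/I_0^n$ is a polynomial with $q_n+1$ terms in the strictly decreasing function $\omega$. By Descartes' rule, $\Phi_n$ \emph{has at most $q_n$ positive zeros}. The term with $m=q_n$ dominates for large $t$, so for some $c_n>0$,
\begin{equation}\label{eq:Phiasy}
\Phi_n(t)\sim(-1)^{q_n}c_nt^{-n/2}e^{-\varrho_nt},\qquad t\to\infty .
\end{equation}

\section{Maclaurin expansions for $p_{2j+1}(x)$ and their radii of convergence}\label{sec:odd}

We use the following formula, due to Broadhurst (see \cite[\S2.3]{BSV}). For $0<\R s<n/2$,
\begin{equation}\label{eq:WM}
W_n(-s)=2^{1-s}\frac{\Gamma(1-s/2)}{\Gamma(s/2)}M_n(s),\qquad M_n(s):=\int_0^\infty[J_0(t)]^nt^{s-1}\D t .
\end{equation}

\begin{lemma}[Residues as Bessel moments]\label{lm:res}
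Let $n\ge3$ and $4\nmid n$. Then $M_n$ continues meromorphically to $\R s>0$, with no poles if $n$ is odd. For each $k\ge0$, the function $W_n$ has at most a simple pole at $-2k-2$, with residue
\begin{equation}\label{eq:res}
r_{n,k}=\frac{(-1)^kM_n(2k+2)}{4^k(k!)^2}=\frac1{4^k(k!)^2}\int_0^\infty\Phi_n(t)t^{2k+1}\D t .
\end{equation}
The first expression also gives the residue when $4\mid n$ and $2k+2<n/2$.
\end{lemma}

\begin{proof}
On the positive axis, $J_0^n=2\R S_n(h_+,h_-)$. In the first quadrant, $S_n(h_+,h_-)=O(|z|^{-n/2})$. Hence, for real $s\in(0,n/2)$,
\begin{equation}\label{eq:Mrot}
\begin{split}
M_n(s)&=2\R\int_0^{i\infty}S_n(h_+,h_-)z^{s-1}\D z\\
&=-\cos\frac{\pi s}2\int_0^\infty\Phi_nt^{s-1}\D t-2\sin\frac{\pi s}2\int_0^\infty\I S_n(u,v)\,t^{s-1}\D t .
\end{split}
\end{equation}
If $n$ is odd, $S_n(u,v)$ decays exponentially, and \eqref{eq:Mrot} provides the continuation and holds for all $s>0$.

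If $n=2j$ with $j$ odd, the integral of $\Phi_n$ is holomorphic for $\R s>0$ by \eqref{eq:Phiasy}. Moreover, $\I S_n=\pm\frac12\binom{2j}j(I_0K_0/\pi)^j+O(e^{-2t})$ has an asymptotic expansion in $t^{-j},t^{-j-2},\dots$. The last integral therefore continues meromorphically, with poles at odd integers only.

In both cases, setting $s=2k+2$ gives the second equality in \eqref{eq:res}. The statements about residues follow from \eqref{eq:WM}.
\end{proof}

\begin{theorem}[Exact radius of convergence]\label{thm:radius}
Let $n\ge3$ be odd. For $0\le x<1$,
\[
p_n(x)=\int_0^\infty I_0(xt)\Phi_n(t)xt\D t=\sum_{k=0}^\infty r_{n,k}x^{2k+1},
\]
with $\Phi_n$ given by \eqref{eq:Phi2}. For some $C_n>0$,
\begin{equation}\label{eq:rasy}
r_{n,k}\sim(-1)^{q_n}C_nk^{(1-n)/2}\varrho_n^{-2k},\qquad k\to\infty .
\end{equation}
The radius of convergence is thus $1$ for $n\equiv3\pmod4$ and $3$ for $n\equiv1\pmod4$. For $n\ge5$, the series converges absolutely on the closed disk.
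\end{theorem}

\begin{proof}
For $x<1$, the second sum in \eqref{eq:all} is empty and the first is $S_n(u,v)$. By \eqref{eq:Phiasy}, we may integrate the power series of $I_0(xt)$ term by term. Again by \eqref{eq:Phiasy},
\[
\int_0^\infty\Phi_nt^{2k+1}\D t\sim(-1)^{q_n}c_n\Gamma\left(2k+2-\tfrac n2\right)\varrho_n^{n/2-2k-2},
\]
since any bounded range of $t$ makes a negligible contribution as $k\to\infty$. Stirling's formula gives \eqref{eq:rasy}.
\end{proof}

The proof of \eqref{eq:rasy} applies equally to $n\equiv2\pmod4$.

\section{Expansions and poles for an even number of steps}\label{sec:even}

For $n=2j$, the term $(h_+h_-)^j$ does not oscillate, and it needs separate treatment. Define positive numbers $\beta_{j,k}$ by the formal power series identity
\[
\sum_{k=0}^\infty\beta_{j,k}w^k=\left[\frac1{2\pi}\sum_{k=0}^\infty\binom{2k}k^2\frac{(2k)!}{64^k}w^k\right]^j,
\]
and put
\[
\gamma_{j,k}=\frac{\beta_{j,k}}{(j-1+2k)!},\qquad b_{j,k}=\binom{2j}j\frac{\sqrt\pi\,\Gamma\left(k+\frac{j+1}2\right)}{\Gamma\left(k+\frac j2\right)}\gamma_{j,k}>0 .
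\]

\begin{theorem}[Expansion of $p_{2j}(x)$]\label{thm:evenexp}
Let $n=2j\ge4$. There are real numbers $r_{n,k}$ such that, for $0<x<2$,
\begin{equation}\label{eq:evenexp}
p_n(x)=\sum_{k=0}^\infty r_{n,k}x^{2k+1}+(-1)^{\lfloor j/2\rfloor}L_j(x)\sum_{k=0}^\infty b_{j,k}x^{j-1+2k},
\end{equation}
where $L_j(x)=1$ for odd $j$, and $L_j(x)=\frac2\pi\log x$ for even $j$. The second series has radius of convergence exactly $2$. For odd $j$ so does the first, and its coefficients are given by \eqref{eq:res}.
\end{theorem}

\begin{proof}
For $0<x<2$, we rotate only the terms with $a\ne j$, as in Theorem \ref{thm:all}. This writes $p_n(x)$ as the sum of an odd power series, convergent for $|x|<2$, and of $\binom{2j}jx\mathcal H(x)$, where
\[
\mathcal H(x)=\int_0^\infty J_0(xt)(h_+h_-)^jt\D t .
\]

Nicholson's formula \cite[\S13.73]{Watson} states that $h_+h_-=\frac2{\pi^2}\int_0^\infty K_0(2t\sinh\tau)\D\tau$. Inserting $K_0(at)=\int_a^\infty e^{-t\xi}(\xi^2-a^2)^{-1/2}\D\xi$, we find that $h_+h_-$ is the Laplace transform of
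\[
\kappa_1(\xi)=\frac2{\pi^2}\int_0^{\pi/2}\frac{\D\varphi}{\sqrt{4+\xi^2\sin^2\varphi}}=\frac1{2\pi}\sum_{k=0}^\infty(-1)^k\binom{2k}k^2\left(\frac\xi8\right)^{2k},
\]
where the series holds for $|\xi|<2$. So $(h_+h_-)^j$ is the Laplace transform of the $j$-fold convolution $\kappa_j$ of $\kappa_1$. This function is positive on $(0,\infty)$ and holomorphic in $|\xi|<2$, where it equals $\sum_k(-1)^k\gamma_{j,k}\xi^{j-1+2k}$. As $\beta_{j,k}\ge(2\pi)^{1-j}\beta_{1,k}$, this series has radius of convergence exactly $2$, and so does $\sum_kb_{j,k}x^{2k}$.

By Fubini's theorem, $\mathcal H(x)=\int_0^\infty\kappa_j(\xi)\xi(\xi^2+x^2)^{-3/2}\D\xi$. The integral
\[
\widehat\kappa_j(s)=\int_0^\infty\kappa_j(\xi)\xi^{-s}\D\xi=\frac1{\Gamma(s)}\int_0^\infty(h_+h_-)^jt^{s-1}\D t
\]
converges for $0<\R s<j$. A beta integral and Mellin inversion now give
\begin{equation}\label{eq:MB}
\mathcal H(x)=\frac1{2\pi i}\int_{\frac32-i\infty}^{\frac32+i\infty}\frac{\sqrt\pi\,\Gamma\left(\frac{s+1}2\right)}{\Gamma\left(\frac s2\right)\sin\frac{\pi s}2}\,\widehat\kappa_j(s)\,x^{s-2}\D s .
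\end{equation}
For $x<\xi_0<2$, we continue $\widehat\kappa_j$ by
\[
\widehat\kappa_j(s)=\sum_{k=0}^\infty\frac{(-1)^k\gamma_{j,k}\,\xi_0^{j+2k-s}}{j+2k-s}+\int_{\xi_0}^\infty\kappa_j(\xi)\xi^{-s}\D\xi .
\]
Hence the factor multiplying $x^{s-2}$ in \eqref{eq:MB} is $O(|s|^{1/2}e^{-\pi|\I s|/2}\xi_0^{-\R s})$ when $\R s\ge\frac32$ and $s$ is at distance at least $\frac14$ from $\mathbb Z$. We may therefore push the contour to the right and sum the residues. By Cauchy's estimates, the terms with and without logarithms form separately convergent series.

The poles of $1/\sin\frac{\pi s}2$ contribute even powers of $x$ to $\mathcal H$. The poles $s=j+2k$ of $\widehat\kappa_j$ give the second sum in \eqref{eq:evenexp}. They are simple poles of the integrand for odd $j$. For even $j$ they are double poles, and they also contribute even powers of $x$ to $\mathcal H$. This proves \eqref{eq:evenexp}.

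For odd $j$, \eqref{eq:evenexp} shows that $r_{n,k}$ is the residue of $W_n$ at $-2k-2$. So \eqref{eq:res} and \eqref{eq:rasy} apply, with $\varrho_n=2$.
\end{proof}

For example, on $(0,2)$ we have
\[
p_6(x)=\frac{30}{\pi^4}\int_0^\infty I_0(xt)I_0^2K_0^4\,xt\D t-\frac{5x^2}{2\pi^3}-\frac{5x^4}{48\pi^3}-\cdots .
\]
It was observed numerically in \cite[\S4]{Zhou} that this integral differs from $p_6(x)$. We now see that it is exactly the odd part of the expansion.

We shall count zeros by Laguerre's method \cite[Part V, Chapter 1]{PS}. It rests on the following consequence of Rolle's theorem, applied to $e^{-cs}F(s)$.

\smallskip
\noindent(R) \emph{Let $F$ be smooth and real on an interval, and let $c_1,\dots,c_M$ be real. If $\prod_{i=1}^M(c_i-\frac{\mathrm d}{\mathrm ds})F$ has no zero on the interval, then $F$ has at most $M$ zeros there.}

\begin{theorem}[Poles of $W_{2j}(s)$]\label{thm:evenpoles}
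Let $n\ge4$ be even.
\begin{enumerate}
\item[(a)] If $4\mid n$, the poles of $W_n$ are exactly the negative even integers. Those with $s>-n/2$ are simple, and the others are double.
\item[(b)] If $n\equiv2\pmod4$, the poles are exactly the negative even integers and the odd integers $s\le-n/2$. All are simple, and $\sgn r_{n,k}=(-1)^{\min(k,q_n)}$ for every $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\int_1^nx^sp_n(x)\D x$ is entire, the poles can be read from \eqref{eq:evenexp}. Every $b_{j,k}$ is non-zero. For $2k+2<n/2$, the integral $M_n(2k+2)$ converges and is positive because $n$ is even, so $\sgn r_{n,k}=(-1)^k$ by Lemma \ref{lm:res}. This proves (a).

In case (b), the range $2k+2<n/2$ is exactly $0\le k\le q_n$. By \eqref{eq:res}, the function $\Lambda(s)=\int_0^\infty\Phi_nt^{s-1}\D t$ then has at least $q_n$ zeros in $(2,2q_n+2)$. Let $t_1,\dots,t_M$ be the sign changes of $\Phi_n$, so that $M\le q_n$. The operator $\prod_i(\log t_i-\frac{\mathrm d}{\mathrm ds})$ sends $\Lambda$ to the Mellin transform of $\Phi_n\prod_i\log(t_i/t)$, which has constant sign. By (R), $\Lambda$ has at most $q_n$ positive zeros. It therefore keeps the sign $(-1)^{q_n}$ on $[2q_n+2,\infty)$.
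\end{proof}

\section{Non-vanishing of the Taylor coefficients of $p_{2j+1}(x)$}\label{sec:nonvan}

From now on $n\ge3$ is odd, and $c,C$ denote positive absolute constants that may change from line to line. We write
\[
s=2k+2,\qquad\sigma=s-\frac n2\in\frac12+\mathbb Z,\qquad\mathcal Z=\{(n,s):\ s\in2\mathbb Z_{>0},\ M_n(s)=0\}.
\]
By Lemma \ref{lm:res}, $\mathcal Z$ lists the missing poles. We shall count its points along the lines on which $\sigma$ is constant, treating $n$ as a continuous variable.

Let $\lambda_0=0$, and let $\lambda_m=\pi(m-\frac14)+o(1)$ be the positive zeros of $J_0$. We call $(\lambda_{m-1},\lambda_m)$ the \emph{$m$th arch}. The product formula $J_0(t)=\prod_m(1-t^2/\lambda_m^2)$ shows that, on each arch, $\log|J_0|$ has negative second derivative with respect to $\log t$. So for $\alpha>0$, the absolute value of $Y=t^\alpha J_0$ has a single critical point $\tau_m(\alpha)$ on the $m$th arch, which is a non-degenerate maximum.

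To compare these maxima we follow Sonine (cf.\ \cite[\S15.31]{Watson}). Bessel's equation gives
\begin{equation}\label{eq:Sonine}
\frac{\mathrm d}{\mathrm dt}\left[Y^2+\frac{(tY')^2}{t^2+\alpha^2}\right]=-\frac{2t\,[(1-2\alpha)t^2-2\alpha^3]}{(t^2+\alpha^2)^2}\,(Y')^2 .
\end{equation}
Take $\alpha=\frac12$, and put $g(t)=\sqrt{\pi t/2}\,J_0(t)$ and $\tau_m=\tau_m(\frac12)=\pi(m-\frac34)+o(1)$. Then
\[
E(t)=g^2+\frac{(tg')^2}{t^2+1/4}
\]
increases to $1$, with $E'=t(g')^2/[2(t^2+\frac14)^2]$. Write $y_m=|g(\tau_m)|=e^{-f_m}$. Integrating $E'$ between consecutive $\tau_m$, with $g'=-\sin(t-\frac\pi4)+O(1/t)$, we obtain
\begin{equation}\label{eq:fm}
|g|<1,\qquad f_m-f_{m+1}\asymp m^{-3},\qquad f_m\asymp m^{-2}.
\end{equation}
Finally, we set $F_\sigma(n)=(\pi/2)^{n/2}M_n(n/2+\sigma)$. For $\sigma<0$, this is the value at $z=n$ of
\begin{equation}\label{eq:F}
F_\sigma(z)=\int_0^\infty\sgn(g)\,|g|^zt^{\sigma-1}\D t,\qquad\R z>2|\sigma| .
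\end{equation}

\begin{lemma}[Two zero-free ranges]\label{lm:free}
{\rm(a)} $M_n(s)>0$ for $0<s\le n/4$.

{\rm(b)} There are absolute constants $c_0\in(0,1)$ and $\sigma_0$ such that $|F_\sigma(n)|\ge(\sigma/12)^\sigma$ whenever $s$ is even, $\sigma\ge\sigma_0$ and $n\le c_0\sigma^3$.
\end{lemma}

\begin{proof}
(a) We have $J_0\ge\frac34$ on $[0,1]$, $J_0>0$ on $[1,2]$, and $|J_0|<\sqrt{2/(\pi t)}$. Thus
\[
M_n(s)\ge\frac{(3/4)^n}s-\frac{(2/\pi)^{n/2}2^\sigma}{|\sigma|}.
\]
This is positive, since $|\sigma|\ge n/4\ge s$ and $(2/\pi)^{1/2}2^{-1/4}<\frac34$.

(b) Let $R=\sigma/30$. Deform the path in \eqref{eq:Mrot} into the segment $[0,R]$, the quarter circle from $R$ to $iR$, and the ray $[iR,i\infty)$. The segment contributes at most $R^\sigma/\sigma$ to $|F_\sigma(n)|$. On the quarter circle, \eqref{eq:hankel} gives
\[
\log\big|\sqrt{2\pi z}\,h_\pm(z)\big|=\mp\left(1+\frac1{8R^2}\right)\I z+O(R^{-2}).
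\]
So $|h_+^ah_-^{n-a}|\le(2\pi R)^{-n/2}e^{Cn/R^2}$ for $a>n/2$, and the arc contributes at most $2R^\sigma e^{Cn/R^2}$. If $c_0$ is small enough, these two contributions total at most $3(\sigma/15)^\sigma$.

The ray contributes $\pm(\pi/2)^{n/2}\int_R^\infty\Phi_nt^{s-1}\D t$. Write $n=2j+1$. For $\sigma_0$ large and $t\ge R$, we have $\omega\le Ce^{-2R}\le1/j$. For $0<\eta\le1/j$, the quantity $\I\,(\eta+i)^j$ equals $\pm(1+\eta^2)^{j/2}$ times the cosine ($j$ odd) or the sine ($j$ even) of $j\arctan\eta$. It thus has constant sign and modulus at least $\eta/2$. By \eqref{eq:Phi1}, $\Phi_n$ has constant sign on $[R,\infty)$, and
\[
|\Phi_n|\ge\binom{2j}jI_0^n\omega^{j+2}=\binom{2j}j\left(\frac{I_0K_0}\pi\right)^jI_0\omega^2\ge\frac{4^j}n\cdot\frac1{(2\pi t)^j}\cdot\frac{c\,e^{-3t}}{\sqrt t}.
\]
Here we used $2tI_0K_0=1+\frac1{8t^2}+O(t^{-4})\ge1$ for large $t$. In absolute value, the ray therefore contributes at least
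\[
\frac cn\int_{\sigma/4}^{\sigma/3}e^{-3t}t^{\sigma-1}\D t\ge\frac c{\sigma^3}\left(\frac\sigma{4e}\right)^\sigma .
\]
As $4e<11$, the claim follows for large $\sigma_0$.
\end{proof}

\begin{theorem}[Missing poles for a given odd $n$]\label{thm:each}
There is an absolute constant $C$ with the following property. For every odd $n\ge3$, we have $r_{n,k}\ne0$ unless $n/4<2k+2<n/2+Cn^{1/3}$, and at most $Cn^{1/3}$ of the $r_{n,k}$ vanish.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lm:free}. For the second, we may assume that $n$ is large. Put $L=\lceil n^{1/3}\rceil$, $\lambda=\lambda_{2L}$ and $Q(t)=\prod_{i=1}^{2L}\log(\lambda_i/t)$. For real $\sigma\in(-n/2,0)$,
\[
\prod_{i=1}^{2L}\left(\log\lambda_i-\frac\partial{\partial\sigma}\right)F_\sigma(n)=\int_0^\infty Qg^nt^{\sigma-1}\D t,
\]
and $Qg^n\ge0$ on $(0,\lambda)$. For $t\ge\lambda$, Stirling's formula gives $|Q|\le\prod_i(t/\lambda_i)\le e^{CL}(t/\lambda)^{2L}$. If $|\sigma|\ge2L+1$, this range contributes at most $e^{CL}\lambda^\sigma$ in absolute value.

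For $|t-\tau_L|\le1/n$, we have $|g|^n\ge ce^{-nf_L}\ge e^{-CL}$ by \eqref{eq:fm}. There we also have $|\log(\lambda_i/t)|\ge c(1+|i-L|)/L$, whence $|Q|\ge e^{-CL}$. This interval contributes at least $e^{-CL}\lambda_L^\sigma\ge e^{-CL}(3/2)^{|\sigma|}\lambda^\sigma$.

The integral is thus positive for $\sigma\le-C'L$, where $C'$ is absolute. By (R), $M_n$ has at most $2L$ zeros in that range. Only $O(L)$ even integers $s$ remain in the window given by the first assertion.
\end{proof}

To prove \eqref{eq:main}, we treat three ranges of $\sigma$ by different methods. In the first we use the Blaschke condition, in the manner of the M\"untz--Sz\'asz theorem.

\begin{lemma}[The range $\sigma>0$]\label{lm:pos}
The sum of $1/n$ over all $(n,s)\in\mathcal Z$ with $\sigma>0$ is finite.
\end{lemma}

\begin{proof}
We first extend \eqref{eq:F} to $\sigma>0$. By \eqref{eq:hankel}, there is a $T_0\ge1$ such that $\sqrt{2\pi t}\,h_\pm(t)=\rho(t)e^{\pm i\theta(t)}$ for $\R t\ge T_0$. Here $\rho$ and $\theta$ are holomorphic and real on the real axis, with $\log\rho=O(|t|^{-2})$ and $\R\theta'\ge\frac12$. In particular, $g=\rho\cos\theta$.

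For $\R z>1$, expand $\sgn(\cos\theta)|\cos\theta|^z=\sum_{\ell\text{ odd}}c_\ell(z)e^{i\ell\theta}$ for real $\theta$. The derivative of the left side is bounded by $|z|$. By Parseval and Cauchy--Schwarz, $\sum_\ell|c_\ell(z)|\le C|z|$, with locally uniform convergence. For $T\ge T_0$, define
\begin{equation}\label{eq:Fcont}
F_\sigma(z)=\int_0^T\sgn(g)|g|^zt^{\sigma-1}\D t+\sum_{\ell\text{ odd}}c_\ell(z)\int_T^{T+i\infty\sgn\ell}\rho^ze^{i\ell\theta}t^{\sigma-1}\D t .
\end{equation}
On the vertical rays, $|e^{i\ell\theta}|\le e^{-|\I t|/2}$. Thus \eqref{eq:Fcont} is holomorphic in $(z,\sigma)$ for $\R z>1$ and $\R(\sigma+z/2)>0$. By Cauchy's theorem, it is independent of $T$ and agrees with \eqref{eq:F} for $\sigma<0$. By analytic continuation in $\sigma$, its values at odd $z=n$ are the numbers $F_\sigma(n)$ defined above.

Let $\sigma\ge\frac12$, and choose $T=T_0+|z|^{1/3}$. On the rays, $|\rho^z|\le e^{C|z|/T^2}$. Using also $X^\sigma\le(4\sigma)^\sigma e^{X/4}$ for $X>0$, we get
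\[
|F_\sigma(z)|\le(4\sigma)^\sigma e^{C_1|z|^{1/3}}
\]
with $C_1$ absolute. So $G(z)=F_\sigma(z)(4\sigma)^{-\sigma}e^{-2C_1z^{1/3}}$ satisfies $|G|\le1$ on $\R z>1$. Suppose that $n_0>1$ and $G(n_0)\ne0$. Dividing $G$ by the Blaschke factors of its real zeros $n>n_0$, we see that
\[
|G(n_0)|\le\prod_n\frac{n-n_0}{n+n_0-2}\le\prod_ne^{-(n_0-1)/n}.
\]
In other words,
\begin{equation}\label{eq:Bl}
\sum_{n>n_0,\ F_\sigma(n)=0}\frac1n\le\frac{-\log|G(n_0)|}{n_0-1}.
\end{equation}

For a fixed half-integer $\sigma>0$, the odd $n\ge3$ for which $s$ is even fill one residue class modulo $4$. This class contains $3$ or $5$. Since $\Phi_3$ and $\Phi_5$ are positive, we may take $n_0\in\{3,5\}$, and each $\sigma$ makes a finite contribution.

For large $\sigma$, take instead the largest $n_0\le c_0\sigma^3$ in the class. By Lemma \ref{lm:free}(b), the class contains no zero $n\le n_0$, and $-\log|G(n_0)|\le\sigma\log48+2C_1n_0^{1/3}=O(\sigma)$. So \eqref{eq:Bl} bounds the contribution of $\sigma$ by $O(\sigma^{-2})$, which is summable.
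\end{proof}

\begin{lemma}[The range $\sigma<0$]\label{lm:neg}
For $\frac12\le-\sigma\le N$, the function \eqref{eq:F} has at most $C\sqrt{N/|\sigma|}\,\log(2N/|\sigma|)$ zeros in the interval $2|\sigma|<z\le N$.
\end{lemma}

\begin{proof}
The substitution $y=|g(t)|$ gives $F_\sigma(z)=\int_0^1y^zD(y)\D y$, where
\[
D(y)=\sum_{t:\,|g(t)|=y}\sgn(g(t))\,w(t),\qquad w(t)=\frac{t^\sigma}{\sqrt{E(t)-y^2}}\cdot\frac1{\sqrt{t^2+1/4}} .
\]
Put $y_0=0$, and let $y_{m-1}<y<y_m$. The equation $|g|=y$ has two solutions $t_i^-<t_i^+$ on each arch with $i\ge m$, and no others. Both factors of $w$ decrease for $t\ge t_m^-$. The arches therefore contribute an alternating series with decreasing terms. Since $t_m^-<\tau_m<\lambda_m<t_{m+1}^-$ and $E<1$,
\begin{equation}\label{eq:D}
(-1)^{m-1}D(y)\ge w(t_m^-)-w(t_{m+1}^-)\ge\lambda_m^\sigma\left[\frac1{\sqrt{\tau_m^2+1/4}}-\frac1{\sqrt{\lambda_m^2+1/4}}\right]\ge\frac{c\lambda_m^\sigma}{m^2}.
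\end{equation}

For an integer $M$ to be chosen, let $P(y)=\prod_{i=1}^M(1+f_i^{-1}\log y)$. Then
\begin{equation}\label{eq:PF}
(-1)^M\prod_{i=1}^M\left(1+\frac1{f_i}\frac{\mathrm d}{\mathrm dz}\right)F_\sigma(z)=\int_0^1(-1)^MP(y)D(y)y^z\D y .
\end{equation}
By \eqref{eq:D}, the integrand is non-negative on $(0,y_{M+1})$. For $y>y_{M+1}$ we have $0<P\le1$, and only values $t>\lambda_{M+1}$ enter $D$. This range contributes at most $\int_{\lambda_{M+1}}^\infty t^{\sigma-1}\D t\le2\lambda_{M+1}^\sigma$ in absolute value.

By \eqref{eq:fm}, we can fix $m$ with $2\le m\le C\sqrt{N/|\sigma|}$ and $Nf_{m-1}\le|\sigma|$. Consider those $y$ for which $-\log y$ lies in the middle third of $[f_m,f_{m-1}]$. They form an interval of length at least $cm^{-3}$, on which $y^z\ge e^{-|\sigma|}$ for $z\le N$. By \eqref{eq:fm}, every factor of $P$ has modulus at least $cm^{-3}$ there. The factors with $i>Km$ have modulus at least $2$, for a suitable absolute integer $K$. For $M>Km$, this interval contributes at least
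\[
c\,m^{-5}(cm^{-3})^{Km}\,2^{M-Km}(e\lambda_m)^\sigma
\]
to \eqref{eq:PF}.

Take $M=\lceil C_2m\log m\rceil$ with $C_2$ a large absolute constant. Then $\lambda_{M+1}\ge e\lambda_m$, and the last display exceeds $2\lambda_{M+1}^\sigma$. So \eqref{eq:PF} is positive for $2|\sigma|<z\le N$, and (R) gives at most $M$ zeros.
\end{proof}

Lemma \ref{lm:neg} is efficient only when $|\sigma|$ is small compared with $N$. In the remaining range, finitely many arches decide the sign of $M_n(s)$.

\begin{lemma}[The range $\sigma\le-\delta n$]\label{lm:far}
For fixed $\delta\in(0,\frac14)$, the number of $(n,s)\in\mathcal Z$ with $n\le N$ and $\sigma\le-\delta n$ is $o(N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:free}(a), we may suppose that $\alpha=s/n$ lies in $[\frac14,\frac12-\delta]$. Let $\phi_m(\alpha)$ be the maximum of $\log|t^\alpha J_0|$ on the $m$th arch. The range $t>\lambda_M$ contributes at most $(2/\pi)^{n/2}\lambda_M^{-\delta n}/(\delta n)$ to $|M_n(s)|$. For large $M=M(\delta)$, this is exponentially smaller than $e^{n\phi_1(\alpha)}$. Laplace's method then gives, uniformly in $\alpha$,
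\begin{equation}\label{eq:Lap}
M_n(s)=n^{-1/2}\sum_{m=1}^M(-1)^{m-1}\,[a_m(\alpha)+o(1)]\,e^{n\phi_m(\alpha)},
\end{equation}
where the $a_m$ are positive and continuous. Since $\phi_m'(\alpha)=\log\tau_m(\alpha)$ increases with $m$, two distinct functions $\phi_m$ agree at no more than one point.

\emph{The zeros approach finitely many lines.} Take a sequence in our part of $\mathcal Z$ with $n\to\infty$ and $s/n\to\alpha_*$, and put $\beta=s-\alpha_*n=o(n)$. Let $\mathcal M$ be the set of $m\le M$ for which $\phi_m(\alpha_*)$ is largest. By \eqref{eq:Lap} and the mean value theorem, there is an $\epsilon>0$ such that
\[
\sum_{m\in\mathcal M}(-1)^{m-1}\,[a_m(\alpha_*)+o(1)]\,[\tau_m(\alpha_*)+o(1)]^\beta=O(e^{-\epsilon n}).
\]
Each term on the left has size $e^{o(n)}$, so no single term can dominate. Hence $\mathcal M$ has at least two elements, which confines $\alpha_*$ to a finite set. For the same reason, $\beta$ is bounded. Every limit point of $\beta$ is a real zero of $\sum_{m\in\mathcal M}(-1)^{m-1}a_m(\alpha_*)\tau_m(\alpha_*)^\beta$, and there are finitely many such zeros. By compactness, there are finitely many pairs $(\alpha_*,\beta_*)$ such that each of our points satisfies
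\begin{equation}\label{eq:line}
s=\alpha_*n+\beta_*+o(1)
\end{equation}
for one of them, as $n\to\infty$.

\emph{Each line accounts for $o(N)$ zeros.} If $\alpha_*$ is irrational, this follows from the equidistribution of $\alpha_*n$ modulo $1$. If $\alpha_*$ is rational, \eqref{eq:line} forces $s=\alpha_*n+\beta_*$ for large $n$. Such an $n$ is a zero of
\[
\Psi(z)=\int_0^\infty\sgn(J_0)\,|t^{\alpha_*}J_0|^zt^{\beta_*-1}\D t .
\]
This integral converges absolutely in a right half-plane, where $e^{-z\max_m\phi_m(\alpha_*)}\Psi(z)$ is bounded. If $\Psi\not\equiv0$, the Blaschke condition gives $\sum1/n<\infty$ over these zeros, so their number up to $N$ is $o(N)$.

It remains to show that $\Psi\not\equiv0$. The function $\Psi$ is the Laplace transform of the image of the measure $\sgn(J_0)t^{\beta_*-1}\D t$ under $t\mapsto\log|t^{\alpha_*}J_0|$. By \eqref{eq:Sonine}, the values $\phi_m(\alpha_*)$ eventually decrease strictly, and they tend to $-\infty$. For large $m$, the value $\phi_m(\alpha_*)$ is thus smaller than all earlier ones and larger than all later ones. Just below this level, the finitely many earlier arches give the image measure a bounded density, while the $m$th arch gives it an unbounded one. The image measure is not zero, so $\Psi\not\equiv0$.
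\end{proof}

\begin{theorem}[Poles of $W_{2j+1}(s)$ for almost all $j$]\label{thm:almost}
The estimate \eqref{eq:main} holds. In particular, for all odd $n$ outside a set of density zero, the poles of $W_n$ are exactly $-2,-4,-6,\dots$, and all are simple.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac14)$, and consider the points of $\mathcal Z$ with $n\le N$. Those with $\sigma>0$ number $o(N)$ by Lemma \ref{lm:pos}. Those with $\sigma\le-\delta n$ number $o(N)$ by Lemma \ref{lm:far}. The others have $-\delta N<\sigma\le-\frac12$. By Lemma \ref{lm:neg}, their number is at most
\[
C\int_0^{\delta N}\sqrt{\frac N\xi}\,\log\frac{2N}\xi\D\xi\le CN\sqrt\delta\,\log\frac1\delta .
\]
Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{eq:main}. The statement about poles follows from Theorem \ref{thm:radius}.
\end{proof}

We close by explaining why the sign law of Theorem \ref{thm:evenpoles}(b) cannot be used to remove the exceptional set: it is false for every large odd $n$. The estimates in Lemma \ref{lm:free}(a) give $\phi_1(\frac14)>\phi_2(\frac14)$, while $y_1<y_2$ gives $\phi_1(\frac12)<\phi_2(\frac12)$. So $\phi_1$ and $\phi_2$ cross at some $\alpha_1\in(\frac14,\frac12)$. By \eqref{eq:Sonine}, all other $\phi_m$ are smaller at $\alpha_1$. Formula \eqref{eq:Lap} then shows that, for large odd $n$, the function $M_n(s)$ changes from positive to negative near $s=\alpha_1n$, and the alternation of the $r_{n,k}$ breaks there. Thus $M_n$ does have real zeros in the window of Theorem \ref{thm:each}. We expect that they never fall on an even integer, but for the remaining odd $n$ this is open.

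\end{document}
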